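\documentclass[aps,pre,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\Tr{\mathrm{Tr}\,}
\def\dd{\mathrm{d}}
\def\mac{\mathrm{mac}}
\def\HS{\mathrm{HS}}
\def\Prob{\mathbb{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Eigenvector overlaps of the dynamical complex Ginibre ensemble\\ with an arbitrary initial matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact joint law of an eigenvalue and its left and right eigenvectors for a complex matrix diffusing from any initial condition. It yields the double integral for the eigenvector correlation function conjectured by Grela and Warcho\l{}, without their normality assumption. We prove that this function never falls below its macroscopic approximation and that the excess is largest at the edge of the Ginibre disk. Hence the mean logarithmic potential lies within $1/2N$ of its free counterpart. The constants are optimal. We also classify the microscopic limits of the correlation function, and show that at a collision of two spectral islands the overlap distribution interpolates between the known bulk and edge laws.
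\end{abstract}

\maketitle

\section{Introduction}

The sensitivity of an eigenvalue $\lambda_\alpha$ of a non-normal matrix is measured by the overlap $O_{\alpha\alpha}=|u_\alpha^\dagger v_\alpha|^{-2}$, where $u_\alpha$ and $v_\alpha$ are its unit left and right eigenvectors. Chalker and Mehlig \cite{CM} began the statistical study of overlaps with the correlation function
\begin{align}
O(z)=\frac1{N^2}\av{\sum_\alpha O_{\alpha\alpha}\,\delta(z-\lambda_\alpha)} .
\end{align}
We study it for the diffusing $N\times N$ matrix $X=X_0+\sqrt{\tau/N}\,G$. The source $X_0$ is fixed, and $G$ has independent standard complex Gaussian entries, $\av{|G_{ij}|^2}=1$.

The macroscopic form $O_\mac$ of this function, recalled in Eq.~\eqref{Omac}, was derived by Burda \textit{et al.} \cite{BGNTW} under a self-averaging assumption. Grela and Warcho\l{} \cite{GW} found the relation $\partial_\tau\rho=\partial_{z\bar z}O$ with the spectral density $\rho$. Together with the density computed in \cite{HP}, it gave them an exact formula for $O$ when $X_0$ is normal. They obtained an error-function law at the Ginibre edge (see also \cite{WS}) and at the collision of two spectral islands. From these two examples they conjectured a double integral formula for all normal sources.

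For general $X_0$, Banks \textit{et al.} \cite{BKMS} later proved $O\le1/\pi\tau$. Zhang \cite{Zh} expressed $O$ for a non-normal source as an integral whose dimension grows with the rank, and found new edge and outlier laws at finite rank. Fyodorov \cite{F25} computed the joint density of an eigenvalue and its right eigenvector for any source. The macroscopic spectral density was determined in general by Zhong \cite{Zhong}, and rates of convergence to it were given by Sarapin \cite{Sar} under regularity assumptions.

The distribution of $O_{\alpha\alpha}$ for $X_0=0$ is due to Bourgade and Dubach \cite{BD} and Fyodorov \cite{F18}. It is an inverse gamma law in the bulk, and a different law at the edge \cite{F18}. Osman \cite{Os} extended both to matrices with independent entries, treating on the way sources that satisfy certain resolvent estimates.

Here we make no assumption on the source. Our central result is that, for all $N$, $X_0$, $\tau$ and $z$,
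\begin{align}\label{main}
0\le O(z)-O_\mac(z)\le\frac1{\pi\tau}\,\frac{N^Ne^{-N}}{N!}<\frac{1}{\pi\tau\sqrt{2\pi N}},
\end{align}
and that both non-strict inequalities become equalities for suitable sources at every $N$. In section \ref{s:exact} we express the joint law of $(\lambda_\alpha,u_\alpha,v_\alpha)$ through two Gaussian vectors and prove the conjecture of \cite{GW}. Section \ref{s:macro} contains Eq.~\eqref{main} and its counterpart for the spectral density. In section \ref{s:micro} we classify the microscopic limits of $O$, and in section \ref{s:law} we turn to the distribution of the overlap. The three longer proofs are in the appendices.

\section{Exact formulas for an arbitrary source}
\label{s:exact}

Let $A_1\le\dots\le A_N$ be the squared singular values of $X_0-z$. We put
\begin{align*}
Y=\sqrt{N/\tau}\,(X_0-z),\qquad P=Y^\dagger Y,\qquad a_i=NA_i/\tau,\qquad x_+=\max(x,0).
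\end{align*}
Throughout, $g,g'$ are independent standard complex Gaussian vectors in $\mathbb C^N$, the $E_i$ are independent exponential variables of mean one, and $\Gamma_k=E_1+\dots+E_k$. The measure $\dd\mu(v)=\pi^{-N}\delta(1-v^\dagger v)\,\dd^{2N}v$ is uniform on the unit sphere and has mass $1/(N-1)!$. For unit vectors $u,v$, the $N\times(N-1)$ matrices $U,V$ are isometries onto $u^\perp,v^\perp$. Densities in $z$ always mean their continuous versions.

We use two known tools. The first is the Kac--Rice formula \cite{AW}, applied to eigenvectors in \cite{F25}. For a smooth nondegenerate Gaussian map between spaces of equal dimension, it gives the intensity of weighted zeros as the density of the map at zero times the conditional mean of the weight multiplied by the Jacobian. The second is the duality of \cite{Gr,LZ}: for a square matrix $M$ and $G$ of the same size,
\begin{align}
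\av{|\det(M+G)|^2}&=\int_0^\infty\dd x\,e^{-x}\det(MM^\dagger+x),\label{dual1}\\
\av{|\det(M+G)|^4}&=\frac12\int_0^\infty\!\!\int_0^\infty\dd x\,\dd x'\,(x-x')^2e^{-x-x'}\det(MM^\dagger+x)\det(MM^\dagger+x').\label{dual2}
\end{align}

\subsection{Two Gaussian vectors}

Let $\xi$ be the largest eigenvalue of $gg^\dagger-P$. It is the unique root in $(-a_1,\infty)$ of $g^\dagger(P+\xi)^{-1}g=1$. In the eigenbasis of $P$ this equation reads
\begin{align}\label{secular}
\sum_{i=1}^N\frac{E_i}{a_i+\xi}=1 .
\end{align}
We define in turn
\begin{align}\label{uv}
v=(P+\xi)^{-1/2}g,\qquad C=Y(1-vv^\dagger)Y^\dagger,\qquad \xi'=\lambda_{\max}(g'g'^\dagger-C),\qquad u=(C+\xi')^{-1/2}g' .
\end{align}
Both $v$ and $u$ are unit vectors.

To find the law of $(\xi,v)$, insert $1=\int_{-a_1}^\infty\dd x\,\delta\big(1-g^\dagger(P+x)^{-1}g\big)\,g^\dagger(P+x)^{-2}g$ into the Gaussian integral and substitute $g=(P+x)^{1/2}v$. By Cramer's rule, $\det(P+x)\,v^\dagger(P+x)^{-1}v=\det(V^\dagger PV+x)$. The same calculation applies to $C$, which is singular. So the law of $(\xi,v)$, and that of $(\xi',u)$ given $g$, are
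\begin{align}\label{laws}
e^{-x-v^\dagger Pv}\det(V^\dagger PV+x)\,\dd x\,\dd\mu(v)\quad(x>-a_1),\qquad
e^{-x'-u^\dagger Cu}\det(U^\dagger CU+x')\,\dd x'\,\dd\mu(u)\quad(x'>0).
\end{align}
Since $C=(YV)(YV)^\dagger$, we also have for $x>0$
\begin{align}\label{dets}
\det(C+x)=x\det(V^\dagger PV+x),\qquad \det(U^\dagger CU+x)=x\det(V^\dagger PV+x)\;u^\dagger(C+x)^{-1}u .
\end{align}

\subsection{The joint law of an eigenvalue and its eigenvectors}

Let $B$ be the identity or a matrix unit. The zeros $w$ of $\det(Y+G-wB)$ are almost surely simple. Weight each by $f(u,v)$, where $f\ge0$ is a phase-invariant function of the unit left and right null vectors, and let $\nu_B(f)$ be the resulting intensity at $w=0$.

We apply the Kac--Rice formula to $(w,v)\mapsto(Y+G-wB)v$ on $\mathbb C\times\mathbb{CP}^{N-1}$. The volume element of $\mathbb{CP}^{N-1}$ is $\pi^{N-1}\dd\mu$, and the density at zero is $\pi^{-N}e^{-v^\dagger Pv}$. The matrix $K=(Y+G)V$ is independent of $Gv$. With $u$ spanning $\ker K^\dagger$, the Jacobian is $|\det[Bv,K]|^2=|u^\dagger Bv|^2\det K^\dagger K$. Therefore
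\begin{align}\label{KR}
\pi\nu_B(f)=I\big(|u^\dagger Bv|^2f\big),\qquad I(f)=\int\dd\mu(v)\,e^{-v^\dagger Pv}\av{f(u,v)\det K^\dagger K}.
\end{align}
Appending an independent Gaussian column to $K$ and using Eq.~\eqref{dual1} gives $\av{\det K^\dagger K}=\int_0^\infty\dd x\,e^{-x}\det(C+x)$. By Eqs.~\eqref{laws} and \eqref{dets},
\begin{align}\label{I1}
I(1)=\av{\xi_+}.
\end{align}

For general $f$ we apply the Kac--Rice formula again, to the map $u\mapsto K^\dagger u$, which has exactly one zero in $\mathbb{CP}^{N-1}$. Its density at zero is $\pi^{1-N}e^{-u^\dagger Cu}$. Its Jacobian $|\det U^\dagger K|^2$ is independent of $K^\dagger u$ and equals $\det K^\dagger K$ at the zero. Thus
\begin{align*}
I(f)=\iint\dd\mu(v)\,\dd\mu(u)\,e^{-v^\dagger Pv-u^\dagger Cu}f(u,v)\av{|\det U^\dagger(Y+G)V|^4}.
\end{align*}
We use Eq.~\eqref{dual2} with $MM^\dagger=U^\dagger CU$, and rewrite the determinant containing $x$ by Eq.~\eqref{dets}. Both laws \eqref{laws} appear, so that $I(f)=\av{Wf(u,v)}$ with $u,v$ from Eq.~\eqref{uv} and
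\begin{align}\label{W}
W=\tfrac12\,\xi\,(\xi-\xi')^2\,u^\dagger(C+\xi)^{-1}u\quad\text{for }\xi>0,\qquad W=0\quad\text{otherwise}.
\end{align}
Finally we take $B=1$ in Eq.~\eqref{KR}. The overlap cancels the factor $|u^\dagger v|^2$, and passing from $w$ to $z$ multiplies the intensity by $N/\tau$.

\begin{theorem}\label{t:exact}
For all $N$, $X_0$, $\tau>0$, $z$ and $f$,
\begin{align}\label{joint}
\frac1{N^2}\av{\sum_\alpha O_{\alpha\alpha}f(u_\alpha,v_\alpha)\,\delta(z-\lambda_\alpha)}=\frac{\av{Wf(u,v)}}{\pi N\tau}.
\end{align}
In particular,
\begin{align}\label{Oexact}
O(z)=\frac{\av{\xi_+}}{\pi N\tau}=-\frac1{\pi\tau^2}\int_0^\infty\dd y\oint\frac{\dd s}{2\pi i}\,\frac{e^{-\frac N\tau(s+y)}}{s+y}\prod_{i=1}^N\frac{A_i+y}{A_i-s},
\end{align}
where the contour encircles all $A_i$ counter-clockwise and leaves $-y$ outside.
\end{theorem}

Only the last equality remains to be checked. For distinct $a_i$ and $x>0$, the law of a sum of exponential variables gives
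\begin{align*}
\Prob(\xi>x)=\Prob\Big(\sum_i\frac{E_i}{a_i+x}>1\Big)=\sum_ie^{-a_i-x}\prod_{j\ne i}\frac{a_j+x}{a_j-a_i}.
\end{align*}
At $x=Ny/\tau$ this is minus the sum of residues in Eq.~\eqref{Oexact}. Coinciding $a_i$ follow by continuity, and we integrate over $x$.

For normal $X_0$ the double integral is the formula conjectured in \cite{GW}. Another route to it would combine the link between overlaps and small singular values \cite{BD,BKMS} with the kernel of Ben Arous and P\'ech\'e \cite{BP}. It is the representation by $\xi$ that drives the rest of this paper.

\section{Macroscopic laws with optimal error}
\label{s:macro}

\subsection{The eigenvector correlation function}

The macroscopic law of \cite{BGNTW,GW} results from replacing each $E_i$ in Eq.~\eqref{secular} by its mean:
\begin{align}\label{Omac}
O_\mac(z)=\frac{(x_*)_+}{\pi N\tau},\qquad\sum_{i=1}^N\frac1{a_i+x_*}=1,\qquad x_*>-a_1 .
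\end{align}
In appendices \ref{a:lower} and \ref{a:upper} we prove, respectively,
\begin{align}
\av{\xi_+}&\ge(x_*)_+,\label{lower}\\
\Prob(\xi-x_*>y)&\le\Prob(\Gamma_N-N>y),\qquad y>0.\label{upper}
\end{align}
Equality holds in \eqref{upper} only if all $a_i$ coincide. Note that \eqref{lower} is not an instance of Jensen's inequality, because $\xi$ is in general not convex in the $E_i$.

We have $\xi_+-(x_*)_+\le(\xi-x_*)_+$, with almost sure equality only for $x_*=0$. Also $\av{(\Gamma_N-N)_+}=N^{N+1}e^{-N}/N!$. Together with Stirling's bound, this gives the following.

\begin{theorem}\label{t:macro}
The bounds \eqref{main} hold for all $N$, $X_0$, $\tau$ and $z$. The lower bound is attained when $X_0-z=0$. The upper bound is attained if and only if $(X_0-z)/\sqrt\tau$ is unitary, as at the edge of the Ginibre disk.
\end{theorem}

\subsection{The spectral density}

The normalized mean density is $\rho=\frac1\pi\partial_{z\bar z}\Phi$, where $\Phi=\frac1N\av{\log|\det(X-z)|^2}$. Its macroscopic counterpart is $\rho_\mac=\frac1\pi\partial_{z\bar z}\Phi_\mac$, where
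\begin{align*}
\Phi_\mac=\max_{y\ge0}\Big[\frac1N\sum_i\log(A_i+y)-\frac y\tau\Big].
\end{align*}
By \cite{Zhong}, $\rho_\mac$ is the Brown measure of $X_0$ plus a free circular element of variance $\tau$.

\begin{theorem}\label{t:density}
For all $N$, $X_0$, $\tau$ and $z$, with $\gamma_E$ Euler's constant,
\begin{align}
\Phi&=\av{\max_{y\ge0}\Big[\frac1N\sum_iE_i\log(A_i+y)-\frac y\tau\Big]},\label{Phi}\\
0\le\Phi-\Phi_\mac&\le\sum_{k=1}^N\frac1k-\log N-\gamma_E<\frac1{2N}.\label{Phibound}
\end{align}
For every compactly supported $C^2$ function $f$,
\begin{align}\label{lin}
\left|\av{\sum_\alpha f(\lambda_\alpha)}-N\int f\rho_\mac\,\dd^2z\right|\le\frac1{16\pi}\int|\Delta f|\,\dd^2z .
\end{align}
The upper bound in \eqref{Phibound} is attained, and the constant $1/16\pi$ cannot be lowered.
\end{theorem}

The right-hand side of Eq.~\eqref{lin} is invariant under dilations of $f$. The mean number of eigenvalues in a smooth window of any size is therefore given by the Brown measure up to a constant that depends only on the shape of the window.

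\paragraph{Proof.} Let $F(Y)=\av{\log|\det(Y+G)|^2}$. The operator $\frac1\pi\partial_{w\bar w}$ applied to $\log|\det(Y+G-wB)|^2$ counts zeros, so $\partial_{Y_{ij}\bar Y_{ij}}F=\pi\nu_B(1)$ with $B$ the $(i,j)$ matrix unit. The factors $|u^\dagger Bv|^2$ sum to one over $i,j$. Hence $\sum_{ij}\partial_{Y_{ij}\bar Y_{ij}}F=\av{\xi_+}$, and the heat equation gives
\begin{align*}
\partial_\tau\Phi=\av{\xi_+}/N\tau=\pi O .
\end{align*}
This is an integrated form of the relation found in \cite{GW}.

The maximum in Eq.~\eqref{Phi} is attained at $y=\tau\xi_+/N$, so the right-hand side has the same $\tau$-derivative as $\Phi$. Likewise $\partial_\tau\Phi_\mac=\pi O_\mac$. If $A_1>0$, all three potentials tend to $\frac1N\sum_i\log A_i$ as $\tau\to0$. This proves Eq.~\eqref{Phi}, and by Theorem \ref{t:macro} the difference $\Phi-\Phi_\mac$ starts from zero and is nondecreasing in $\tau$. Now
\begin{align*}
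N(\Phi-\Phi_\mac)=F(Y)-\max_{x\ge0}\,[\log\det(P+x)-x]
\end{align*}
is continuous in $Y$, and $Y\to0$ as $\tau\to\infty$. Its supremum is thus the value at $Y=0$. There $F(0)=\sum_{k\le N}\av{\log\Gamma_k}=N(\sum_{k\le N}1/k-\gamma_E-1)$ and the maximum equals $N\log N-N$. This gives Eq.~\eqref{Phibound}. The case $A_1=0$ follows by continuity.

The difference in Eq.~\eqref{lin} equals $\frac1{4\pi}\int\Delta f\,[N(\Phi-\Phi_\mac)-\frac14]\,\dd^2z$, and the bracket has modulus at most $\frac14$. For optimality take $X_0=0$ and $\tau=1$, so that
\begin{align*}
N(\Phi-\Phi_\mac)=\int_{N|z|^2}^\infty\frac{\dd a}a\big[\av{(\Gamma_N-a)_+}-(N-a)_+\big].
\end{align*}
The value at $z=0$ tends to $\frac12$, and the region $|a/N-1|>c$ contributes an exponentially small amount for any $c>0$. So the limit is $\frac12$ inside the unit disk and $0$ outside. A radial $f$ with $\Delta f\ge0$ inside and $\Delta f\le0$ outside saturates Eq.~\eqref{lin} as $N\to\infty$.

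\section{Microscopic laws}
\label{s:micro}

The scale on which $\xi$ fluctuates is set by $H=(P+x_*)^{-1}$. We define
\begin{align}\label{scales}
\sigma=(\Tr H^2)^{-1/2},\qquad D=\frac{x_*}\sigma,\qquad\beta_i=\frac\sigma{a_i+x_*},\qquad\epsilon=\beta_1,\qquad\zeta=\frac{\xi-x_*}\sigma .
\end{align}
Then $\sum_i\beta_i^2=1$ and $\sum_i\beta_i=\sigma\le\sqrt N$. The number $D$ measures the depth of $z$ inside the spectrum in microscopic units. For $X_0=0$ we have $\sigma=\sqrt N$, $\epsilon=N^{-1/2}$ and $D=\sqrt N(1-|z|^2/\tau)$.

Let $\mathcal B$ be the set of sequences $\beta_1\ge\beta_2\ge\dots\ge0$ with $\kappa=1-\sum_i\beta_i^2\ge0$. It is compact for coordinatewise convergence. With $Z$ an independent real standard Gaussian, put
\begin{align*}
Z_\beta=\sqrt\kappa\,Z+\sum_i\beta_i(E_i-1),\qquad Q_\beta(y)=\kappa+\sum_i\frac{\beta_i^2E_i}{1+\beta_iy}.
\end{align*}
On $y>-1/\beta_1$ the function $Z_\beta-yQ_\beta(y)$ decreases strictly from $+\infty$ to a negative or infinite limit. Call its zero $\zeta_\beta$ and set $\Psi_\beta(D)=\av{(D+\zeta_\beta)_+}$. The zero sequence gives the error-function law
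\begin{align*}
\Psi_0(D)=\frac{e^{-D^2/2}}{\sqrt{2\pi}}+\frac D2\,\mathrm{erfc}\Big(-\frac D{\sqrt2}\Big).
\end{align*}

\begin{theorem}\label{t:micro}
(a) There is an absolute constant $c$ such that, for all $N$, $X_0$, $\tau$ and $z$,
\begin{align*}
\left|\pi N\tau\,O(z)/\sigma-\Psi_0(D)\right|\le c\,\epsilon .
\end{align*}
(b) If, along any sequence of $(N,X_0,\tau,z)$, the parameters \eqref{scales} converge to $(\beta,D)\in\mathcal B\times\mathbb R$, then $\pi N\tau\,O/\sigma\to\Psi_\beta(D)$. The pairs that occur are exactly those with $D\beta_1\le1$. On this range of $D$, the function $\Psi_\beta$ coincides with $\Psi_0$ if and only if $\beta=0$.
\end{theorem}

By part (a), $O/O_\mac\to1$ whenever $D\to\infty$. By compactness, part (b) lists all limits with bounded $D$. The error-function class seen in the two examples of \cite{GW} is thus characterized by the single condition $\epsilon\to0$. Zhang's finite rank edge laws \cite{Zh} belong to sequences $\beta$ with finitely many equal nonzero entries.

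\paragraph{Proof.} For the sequence $\beta$ of Eq.~\eqref{scales}, padded with zeros, Eq.~\eqref{secular} becomes $\sum_i\beta_iE_i/(1+\beta_i\zeta)=\sum_i\beta_i$. This is $Z_\beta=\zeta Q_\beta(\zeta)$, so $\pi N\tau O=\sigma\Psi_\beta(D)$ exactly.

The exponential Markov inequality with parameter $y$ bounds $\Prob(\zeta>y)$ for $y>0$, and $\Prob(\zeta<y)$ for $-1/\epsilon<y<0$, by $\prod_i(1+\beta_iy)e^{-\beta_iy}$. Since $\log(1+t)-t\le-t^2/(2+2|t|)$,
\begin{align}\label{tail}
\Prob(|\zeta|>y)\le2e^{-y^2/(2+2y)},\qquad y>0 .
\end{align}
On the event $|\zeta|\le1/2\epsilon$ we have
\begin{align*}
|\zeta-Z_\beta|\le|\zeta|\,\big(|Q_\beta(0)-1|+2\epsilon|\zeta|\,Q_\beta(0)\big).
\end{align*}
The variable $Q_\beta(0)$ has mean one and variance at most $\epsilon^2$, and the complementary event has probability $\mathcal O(\epsilon^2)$. By the Cauchy--Schwarz inequality, $\av{|\zeta-Z_\beta|}=\mathcal O(\epsilon)$. The $L^1$ Berry--Esseen theorem \cite{Go} bounds the Wasserstein distance between $Z_\beta$ and $Z$ by $\mathcal O(\sum_i\beta_i^3)=\mathcal O(\epsilon)$. This proves (a).

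For fixed $y>-1/\beta_1$, the law of $Z_\beta-yQ_\beta(y)$ has no atoms and is continuous in $\beta\in\mathcal B$. Indeed, $\beta_i\le m^{-1/2}$ for $i>m$. Up to errors that vanish uniformly as $m\to\infty$, these terms therefore contribute a Gaussian to $Z_\beta$ and their mean to $Q_\beta$, and can be absorbed into $\kappa$. It follows that the law of $\zeta_\beta$ is continuous in $\beta$, and Eq.~\eqref{tail} gives the convergence in (b).

The constraint $D\beta_1\le1$ expresses $a_1\ge0$. Conversely, approximate any such pair by pairs obeying the constraint, with $N$ positive entries $\beta_i$ and $\sum_i\beta_i^2=1$. A diagonal source with $a_i=(1/\beta_i-D)\sum_j\beta_j$ realizes each of them. Finally, if $\beta_1>0$ then $\Psi_\beta'(1/\beta_1)=\Prob(\zeta_\beta>-1/\beta_1)=1$, whereas $\Psi_0'<1$.

\section{The distribution of the overlap}
\label{s:law}

Sources in the error-function class share the mean overlap, but not its distribution. The latter involves also $\tilde H=(YY^\dagger+x_*)^{-1}$. Consider a sequence with $\epsilon\to0$ along which $D$ has a limit in $(-\infty,\infty]$. Put $\ell=\sigma$ if this limit is finite (the edge) and $\ell=x_*$ if it is infinite (the bulk). Define
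\begin{align*}
\eta^2=\Tr H\tilde H,\qquad\gamma=|\Tr YH^2|,\qquad s^2=\eta^2+\frac{\sigma^2\gamma^2}\ell,\qquad\theta=1-\frac{\eta^2}{s^2},
\end{align*}
and let $\omega_1\ge\omega_2\ge\dots$ be the eigenvalues of $H\tilde H/\eta^2$. After passing to a subsequence, $\theta$ and all $\omega_j$ converge. We denote limits by the same letters. With $\varphi$ the standard Gaussian density and $m_k=\int_0^\infty x^k\varphi(x-D)\,\dd x$, we set for $r>0$
\begin{align}\label{pD}
p_D(r)=e^{-Dr-r^2/2}\Big[m_1+m_0r+\frac{m_0m_2-m_1^2}{m_1}\,(r^2+Dr-1)\Big],\qquad p_\infty(r)=e^{-r}.
\end{align}

\begin{theorem}\label{t:law}
Along such a sequence, for every bounded continuous $f$ on $[0,\infty)$,
\begin{align}\label{limitlaw}
\frac1{N^2O(z)}\av{\sum_\alpha O_{\alpha\alpha}\,f\Big(\frac1{s^2O_{\alpha\alpha}}\Big)\delta(z-\lambda_\alpha)}\longrightarrow\av{f\Big(\big|\sqrt{\theta r}+\sqrt{(1-\theta)\Xi}\;g_0\big|^2\Big)}.
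\end{align}
Here $r$ has density $p_D$, $\Xi=1+\sum_j\omega_j(E_j-1)$, $g_0$ is a standard complex Gaussian, and the three are independent.
\end{theorem}

The proof is in appendix \ref{a:law}. The weight $O_{\alpha\alpha}$ is removed by choosing $f(y)=y\tilde f(1/y)$ with $\tilde f$ compactly supported in $(0,\infty)$.

\subsubsection{Ginibre case}

For any normal source $\omega_1=\epsilon^2\to0$, so $\Xi=1$. In the bulk the variable in Eq.~\eqref{limitlaw} is then exponential. After removing the weight, $S=s^2O_{\alpha\alpha}$ has the inverse gamma density $S^{-3}e^{-1/S}$ of \cite{BD,F18}. At the Ginibre edge $s^2\sim N^{-1/2}$ and $\theta=1$, and Eq.~\eqref{pD} gives Fyodorov's edge law \cite{F18,Os}.

\subsubsection{Spiric case}

Let $X_0$ be diagonal with $N/2$ entries equal to each of $\pm1$. The two islands collide at $z=0$, $\tau=1$, and as in \cite{GW} we set $z=wN^{-1/4}$ and $\tau=1+tN^{-1/2}$. Expanding Eq.~\eqref{Omac} gives $\sigma\sim\sqrt N$, $\epsilon\sim N^{-1/2}$, $\eta^2\sim1/N$ and $N^{3/4}\gamma\to|w+2\bar w|$. Therefore
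\begin{align*}
D=t+3(\mathrm{Re}\,w)^2-(\mathrm{Im}\,w)^2,\qquad Ns^2\to1+|w+2\bar w|^2,\qquad\theta=\frac{|w+2\bar w|^2}{1+|w+2\bar w|^2}.
\end{align*}
Overlaps at the collision are thus of order $N$, against $\sqrt N$ at an ordinary edge, although $O(z)$ has the same profile in both places. Their law is inverse gamma at $w=0$ for every $t$, and tends to the edge law as $|w|\to\infty$ at fixed $D$. The eigenvalue statistics at such points were found in \cite{LZc}.

\subsubsection{A non-normal case}

The factor $\Xi$ cannot be dropped. Take $Y=N^2(0\oplus J\oplus\dots\oplus J)$, where $J$ is the nilpotent $2\times2$ Jordan block. Then $x_*\sim N/2$, $\epsilon\to0$, $D\to\infty$, $\gamma=0$ and $\omega_1\to1$. The variable in Eq.~\eqref{limitlaw} is a product of two independent exponentials.

\section{Conclusions}

The one-point eigenvector statistics of a diffusing complex matrix are governed by the top eigenvalue of a rank-one perturbation of $-Y^\dagger Y$. This gave exact formulas, macroscopic laws with optimal errors and the microscopic limits of $O$, all without restrictions on the source.

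Two questions remain open here. When $\epsilon$ does not vanish, the overlap distribution is given by Eq.~\eqref{joint}, but we have not reduced its limits to closed form. We also do not know a comparable representation for the correlation functions of $k\ge2$ eigenvalues considered in \cite{GW}.

\appendix

\section{Proof of Eq.~\eqref{lower}}
\label{a:lower}

For $w\in(0,\infty)^N$ let $\xi(w)>-a_1$ solve $\sum_iw_i/(a_i+\xi)=1$, and let $e_i$ be the coordinate vectors. The substitute for convexity is the inequality
\begin{align}\label{key}
\sum_iw_i\big[\xi(w+ye_i)-\xi(w)-y\,\partial_i\xi(w)\big]\ge0,\qquad y>0 .
\end{align}

\paragraph{Reduction to Eq.~\eqref{key}.} By continuity we may assume $a_1>0$. Let $\chi$ be smooth, convex and zero on $(-\infty,0]$, with $\chi',\chi''$ bounded, and put $f(w)=\chi(\xi(w))$. As $\chi$ is convex and nondecreasing, $f$ inherits the inequality \eqref{key}.

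With $B_i=1/(a_i+\xi)$ and $S_k=\sum_jw_jB_j^k$, we have $\partial_i\xi=B_i/S_2$ and $\partial_i^2\xi=2B_i^2(S_3-B_iS_2)/S_2^3$. Since $S_2\ge B_N$ and $S_3\le B_1S_2$, both derivatives are bounded where $\xi\ge0$. So $\partial_if$ and $\partial_i^2f$ are bounded.

Let the $w_i$ be independent, with the gamma density $p_s$ of mean one and variance $s\in(0,1]$. Put $\dd\nu_s=e^{-y/s}\,\dd y/(sy^2)$ and $k_s(t)=\int_t^\infty(y-t)\,\dd\nu_s$. The Laplace transform of $p_s$ is $(1+s\lambda)^{-1/s}$, and
\begin{align*}
\partial_s(1+s\lambda)^{-1/s}=(1+s\lambda)^{-1/s-1}\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,\dd\nu_s .
\end{align*}
This says that $\partial_sp_s=\partial_w^2\,[k_s*(wp_s)]$. Two integrations by parts in each coordinate give, for $s<1$,
\begin{align*}
\partial_s\av{f(w)}=\int_0^\infty\dd\nu_s\av{\sum_iw_i\big[f(w+ye_i)-f(w)-y\,\partial_if(w)\big]}\ge0 .
\end{align*}
At $s=1$ the $w_i$ are the $E_i$, and as $s\to0$ they tend to $1$. Hence $\av{\chi(\xi)}\ge\chi(x_*)$. Letting $\chi(x)\to x_+$ uniformly gives Eq.~\eqref{lower}.

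\paragraph{Reformulation of Eq.~\eqref{key}.} Fix $w$ and $y$. Put $c_i=a_i+\xi(w)>0$ and $p_i=w_i/c_i$, so that $\sum_ip_i=1$. For $d\ge0$ define
\begin{align*}
R(d)=\Big(\sum_j\frac{p_j}{c_j+d}\Big)^{-1},\qquad\psi(d)=yR(d)-d^2,\qquad q=\psi(0)=yR(0).
\end{align*}
The harmonic mean $R$ is increasing and concave. We have $\partial_i\xi=R(0)/c_i$. The increment $d_i=\xi(w+ye_i)-\xi(w)$ solves $y/(c_i+d)=d/R(d)$, so it is the unique positive root of $\psi(d)=c_id$. Thus Eq.~\eqref{key} reads
\begin{align}\label{key2}
\sum_ip_i\,(c_id_i-q)\ge0 .
\end{align}

We compare $d_i$ with its linear approximation $t_i=q/c_i$, for which $\sum_ip_it_i=y$. By antisymmetry,
\begin{align}\label{anti}
\sum_ip_i\frac{\psi(t_i)-q}{R(t_i)}=y-\sum_{i,j}p_ip_j\,t_i\,\frac{c_i+t_i}{c_j+t_i}=-q\sum_{i,j}p_ip_j\frac{c_i-c_j}{c_ic_j+q}=0 .
\end{align}
It therefore suffices to find $\Lambda_0>0$, independent of $i$, such that
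\begin{align}\label{point}
\frac{\psi(t_i)-q}{R(t_i)}\le\frac yq\,\Lambda_0\,(c_id_i-q).
\end{align}

\paragraph{Proof of Eq.~\eqref{point}.} The function $\psi$ is strictly concave, increases at zero and tends to $-\infty$. Let $h$ be the unique positive solution of $\psi(h)=q$, and let $m=yR'(h)$. Then $yR(h)=q+h^2$, and $0<m\le h$ by concavity. We set
\begin{align*}
n(t)=q+t^2+(h-m)t,\qquad\Lambda_0=\frac{n(h)}{q+h^2}\in[1,2].
\end{align*}
We drop the index $i$. The signs of $\psi(x)-cx$ at $x=t$ and $x=h$ show that $d$ lies strictly between $t$ and $h$, unless $t=d=h$. In that case both sides of Eq.~\eqref{point} vanish. Otherwise $\psi(d)=cd$ and $q=ct$ give
\begin{align*}
\frac{\psi(t)-q}{R(t)}=\frac yq\,\Lambda\,(cd-q),\qquad\Lambda=\frac1{yR(t)}\Big[q+t\Big(d+t-y\,\frac{R(d)-R(t)}{d-t}\Big)\Big].
\end{align*}

Suppose $t<d<h$, so that $cd-q>0$. By concavity of $R$, the square bracket is at most $n(t)$, and $yR(t)\ge q+ht$. The inequality $n(t)\le\Lambda_0(q+ht)$ holds at $t=0$ and $t=h$, hence in between because $n$ is convex. So $\Lambda\le\Lambda_0$.

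Suppose $h<d<t$, so that $cd-q<0$. Now the square bracket is at least $n(t)$, and $yR(t)\le q+h^2+m(t-h)$. Since $n'(h)=3h-m\ge2m\ge\Lambda_0m$, we have $n(t)\ge\Lambda_0[q+h^2+m(t-h)]$. So $\Lambda\ge\Lambda_0$.

In both cases Eq.~\eqref{point} holds. With Eq.~\eqref{anti} it proves Eq.~\eqref{key2}.

\section{Proof of Eq.~\eqref{upper}}
\label{a:upper}

We combine a variation of two weights with unimodality, a method developed for sums of gamma variables in \cite{BDHP,SB}. The numbers $b_i=1/(a_i+x_*)$ sum to one, and
\begin{align*}
\Prob(\xi-x_*>y)=T(b),\qquad T(b)=\Prob\Big(\sum_i\frac{b_iE_i}{1+yb_i}>1\Big).
\end{align*}
At $b_i\equiv1/N$ this equals $\Prob(\Gamma_N>N+y)$. We show that no other point of the closed simplex maximizes $T$.

Let $p$ be the density of $\sum_ib_iE_i$, which is log-concave. For $c\ge0$ let $\phi(c)=\av{p(1-cE_0)}>0$ be the density at $1$ of $cE_0+\sum_ib_iE_i$. Weighting an exponential variable by its value turns it into a sum of two independent exponentials. This gives
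\begin{align}\label{phi}
\phi(0)=\sum_ib_i\,\phi(b_i),\qquad\frac{\partial T}{\partial b_i}=\frac{\phi(b_i)}{1+yb_i}\;e^{-y}\prod_k(1+yb_k).
\end{align}
For the second identity, note that the density of $b_kE_k/(1+yb_k)$ at $x$ is $(1+yb_k)e^{-yx}$ times that of $b_kE_k$. At $b_i=0$ the derivative is one-sided.

We need one property of $\phi$: if $0<c<c'$ and $\phi(c)<\phi(0)$, then $\phi(c')\le\phi(c)$. Indeed, $k(t)=p(1-t)-\phi(c)$ is positive at $t=0$. By unimodality it is positive on an initial interval and nonpositive afterwards. Since $\int_0^\infty k(t)e^{-t/c}\,\dd t=0$ and $e^{t/c-t/c'}$ is increasing, we get $\int_0^\infty k(t)e^{-t/c'}\,\dd t\le0$.

Now let $b$ be a maximizer with largest coordinate $b_1$, and suppose that some coordinates are smaller. For each $j$ with $b_j<b_1$, maximality gives $\partial_jT\le\partial_1T$, hence $\phi(b_j)<\phi(b_1)$. The property above then forces $\phi(b_j)\ge\phi(0)$, which is trivial if $b_j=0$. So $\phi(b_i)\ge\phi(0)$ for all $i$, strictly for $i=1$. This contradicts the first identity in Eq.~\eqref{phi}.

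\section{Proof of Theorem \ref{t:law}}
\label{a:law}

By Theorem \ref{t:exact}, the left-hand side of Eq.~\eqref{limitlaw} is $\av{Wf(|u^\dagger v|^2/s^2)}/\av W$. By Theorem \ref{t:micro}, $\av W\sim\sigma\Psi_0(D)$. We find the joint limit in law of $W/\av W$ and $|u^\dagger v|^2/s^2$, and check that the limit of the first variable has mean one. As $W\ge0$, this implies uniform integrability and proves the theorem. The symbols $o_P$ and $\mathcal O_P$ refer to orders in probability.

We use the following decoupling. Let $M$ be Hermitian with $\|M\|\le\epsilon$ and $\Tr M^2\to1$. Then $g^\dagger Mg-\Tr M$ is asymptotically standard Gaussian and independent of any fixed number of coordinates of $g$ in any orthonormal basis. Indeed, resampling those coordinates changes it by $\mathcal O_P(\epsilon)$.

\paragraph{The right eigenvector.} Put $h=\sigma H$ and $v_0=H^{1/2}g$. Then $\|h\|=\epsilon$, $\|h\|_\HS=1$ and $v=(1+\zeta h)^{-1/2}v_0$. Section \ref{s:micro} showed that $\zeta=g^\dagger hg-\Tr h+o_P(1)$.

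The variable $\Xi_N=v_0^\dagger\tilde Hv_0/\eta^2$ is a sum of independent exponentials with weights $\omega_j$. Its terms with $j>m$ have total variance at most $1/m$. By decoupling, $(\zeta,\Xi_N)$ converges to an independent pair $(Z,\Xi)$.

Let $y=\ell$ in the bulk and $y\in\{\sigma,2\sigma\}$ at the edge. We claim that
\begin{align}\label{vCv}
v^\dagger(C+y)^{-1}v=\eta^2\,\Xi_N+\frac{\sigma^2\gamma^2}y+o_P(s^2).
\end{align}
With $H_y=(P+y)^{-1}$ and $\tilde H_y=(YY^\dagger+y)^{-1}$, the Sherman--Morrison formula gives
\begin{align}\label{SM}
v^\dagger(C+y)^{-1}v=v^\dagger\tilde H_yv+\frac{|v^\dagger YH_yv|^2}{y\;v^\dagger H_yv}.
\end{align}
Here $H_y=H(1+\hat yh)^{-1}$ with $\hat y=(y-x_*)/\sigma$ bounded, so $\sigma^2v^\dagger H_yv=1+o_P(1)$.

In the other two forms we expand $v$ and $H_y$ in powers of $h$. When $|\zeta|,|\hat y|\le L$, the coefficient of a term of total order $k$ is at most $(2L)^k$. Since $\av{\|\tilde H^{1/2}h^kv_0\|^2}\le\epsilon^{2k}\eta^2$ and $\tilde H_y=\tilde H(1+\mathcal O(\epsilon))$, we obtain $v^\dagger\tilde H_yv=\eta^2(\Xi_N+o_P(1))$.

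The form $v^\dagger YH_yv$ is a series in the variables $g^\dagger M_{jk}g$, where $M_{jk}=h^jH^{1/2}YH^{3/2}h^k$. Eventually $YY^\dagger\tilde H=1-x_*\tilde H\le2$, so
\begin{align*}
\|H^{1/2}YH\|_\HS^2=\Tr(H\,YY^\dagger\tilde H^2)\le2\eta^2 .
\end{align*}
Consequently
\begin{align*}
\|M_{jk}\|_\HS\le\eta\sqrt{2\epsilon/\sigma}\;\epsilon^{j+k},\qquad|\Tr M_{jk}|\le\eta\sqrt{2\epsilon/\sigma}\;\epsilon^{j+k-1}\quad(j+k\ge1).
\end{align*}
The variable $g^\dagger Mg$ has mean $\Tr M$ and variance $\|M\|_\HS^2$. Summing the series gives $v^\dagger YH_yv=\Tr YH^2+o_P(\eta/\sqrt\sigma)$. As $y\ge\sigma$, Eq.~\eqref{SM} now yields Eq.~\eqref{vCv}.

\paragraph{The weight.} Condition on $g$. The eigenvalues of $C$ are $c_0=0$ and the eigenvalues $c_j\in[a_j,a_{j+1}]$ of $V^\dagger PV$, for $1\le j<N$. Let $g_j'$ and $\hat v_j$ be the coordinates of $g'$ and $v$ in the eigenbasis of $C$. By interlacing, the numbers $\beta_j'=\sigma/(c_j+x_*)$, $j\ge1$, satisfy
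\begin{align*}
0<\beta_j'\le\epsilon,\qquad\sum_j\beta_j'=\sigma+\mathcal O(\epsilon),\qquad\sum_j\beta_j'^2=1+\mathcal O(\epsilon^2).
\end{align*}
Thus $Z'=\sum_{j\ge1}\beta_j'(|g_j'|^2-1)$ is asymptotically standard Gaussian. Writing $\xi'=x_*+\sigma\zeta'$, the equation for $\xi'$ becomes
\begin{align*}
\frac{|g_0'|^2}{D+\zeta'}+\Big[\sum_{j\ge1}\frac{\beta_j'|g_j'|^2}{1+\beta_j'\zeta'}-\sigma\Big]=0,\qquad\zeta'>-D .
\end{align*}
The left-hand side decreases in $\zeta'$, and the bracket equals $Z'-\zeta'+o_P(1)$ uniformly on bounded sets. So $\zeta'$ is tight. With $x=D+\zeta$, $x'=D+\zeta'$ and $r=|g_0'|^2/x'$, this equation and Eq.~\eqref{W} give
\begin{align}\label{Wlim}
\zeta'=Z'+r+o_P(1),\qquad\frac W\sigma=\frac12\,\mathbf 1_{x>0}\,(x-x')^2\big[x\,(1+o_P(1))+r\big].
\end{align}

\paragraph{The scalar product.} We have $u^\dagger v=\sum_j\bar g_j'\hat v_j(c_j+\xi')^{-1/2}$. For $j\ge1$ expand $(c_j+\xi')^{-1/2}$ in powers of $(\xi'-\ell)/\sigma=\mathcal O_P(1)$. Eventually $\sigma/(c_j+\ell)\le2\epsilon$. Given $g$, the $k$-th coefficient of the resulting series is Gaussian with variance at most $(2\epsilon)^{2k}v^\dagger(C+\ell)^{-1}v$. By Eq.~\eqref{vCv},
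\begin{align}\label{uvlim}
u^\dagger v=\frac{\bar g_0'\hat v_0}{\sqrt{\xi'}}+\sqrt{\mathcal V}\,g_0+o_P(s),\qquad\mathcal V=\sum_{j\ge1}\frac{|\hat v_j|^2}{c_j+\ell}.
\end{align}
Here $g_0$ is a standard complex Gaussian. It is independent of $(g,g_0')$ and, by decoupling, asymptotically independent of $Z'$. In the limit, $Z$, $\Xi$, $Z'$, $g_0'$ and $g_0$ are independent.

\paragraph{The bulk.} Here $\xi'/\ell\to1$ and $r\to0$ in probability. Up to $o_P(s)$, the scalar product is conditionally Gaussian with variance $v^\dagger(C+\ell)^{-1}v=s^2[\theta+(1-\theta)\Xi_N+o_P(1)]$. By Eq.~\eqref{Wlim}, $W/\av W\to\frac12(Z-Z')^2$. This limit has mean one and is independent of the limiting scalar product. The squared modulus of a standard complex Gaussian has density $p_\infty$, so Eq.~\eqref{limitlaw} follows.

\paragraph{The edge.} For $y=\sigma$ and $y=2\sigma$, the left-hand side of Eq.~\eqref{vCv} equals $|\hat v_0|^2/y+\mathcal V(1+\mathcal O(\epsilon))$. Comparing the two values gives
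\begin{align*}
|\hat v_0|^2/\sigma=\sigma\gamma^2+o_P(s^2),\qquad\mathcal V=\eta^2\,\Xi_N+o_P(s^2).
\end{align*}
By Eq.~\eqref{uvlim}, $|u^\dagger v|/s$ converges to $|\sqrt{\theta r}+\sqrt{(1-\theta)\Xi}\,g_0|$, jointly with $(x,x',r)$.

It remains to find the law of $r$ under the weight. In the limit $|g_0'|^2=rx'$ and $Z'=x'-D-r$. The pair $(x',r)$ therefore has density $(x'+r)\varphi(x'-D)e^{-Dr-r^2/2}$ on $(0,\infty)^2$. The variable $x$ is independent of it, with density $\varphi(x-D)$. Since $\Psi_0(D)=m_1$, the weighted density of $r$ is
\begin{align*}
\frac{e^{-Dr-r^2/2}}{m_1}\Big[(m_1+rm_0)(m_3+rm_2)-(m_2+rm_1)^2\Big].
\end{align*}
The relations $m_2=Dm_1+m_0$ and $m_3=Dm_2+2m_1$ reduce this to $p_D(r)$.

Finally we check the total mass. The last term of Eq.~\eqref{pD} is proportional to the derivative of $re^{-Dr-r^2/2}$ and integrates to zero. Using $m_1=Dm_0+\varphi(D)$, the other two terms integrate to $m_0+\int_D^\infty\varphi=1$. This completes the proof.

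\begin{thebibliography}{99}
\bibitem{CM} J. T. Chalker and B. Mehlig, Phys. Rev. Lett. \textbf{81}, 3367 (1998).
\bibitem{BGNTW} Z. Burda, J. Grela, M. A. Nowak, W. Tarnowski and P. Warcho\l{}, Nucl. Phys. B \textbf{897}, 421 (2015).
\bibitem{GW} J. Grela and P. Warcho\l{}, \textit{Full Dysonian dynamics of the complex Ginibre ensemble}, arXiv:1804.09740.
\bibitem{HP} S. Hikami and R. Pnini, J. Phys. A \textbf{31}, L587 (1998).
\bibitem{WS} M. Walters and S. Starr, J. Math. Phys. \textbf{56}, 013301 (2015).
\bibitem{BKMS} J. Banks, A. Kulkarni, S. Mukherjee and N. Srivastava, Comm. Pure Appl. Math. \textbf{74}, 2114 (2021).
\bibitem{Zh} L. Zhang, \textit{Mean eigenvector self-overlap in deformed complex Ginibre ensemble}, arXiv:2407.09163.
\bibitem{F25} Y. V. Fyodorov, \textit{Kac-Rice inspired approach to non-Hermitian random matrices}, arXiv:2506.21058.
\bibitem{Zhong} P. Zhong, \textit{Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra}, arXiv:2108.09844.
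\bibitem{Sar} R. Sarapin, \textit{Limiting eigenvalue distribution of the general deformed Ginibre ensemble}, arXiv:2409.02314.
\bibitem{BD} P. Bourgade and G. Dubach, Probab. Theory Relat. Fields \textbf{177}, 397 (2020).
\bibitem{F18} Y. V. Fyodorov, Commun. Math. Phys. \textbf{363}, 579 (2018).
\bibitem{Os} M. Osman, \textit{Universality for diagonal eigenvector overlaps of non-Hermitian random matrices}, arXiv:2409.16144.
\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \textit{Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009), ch.~6.
\bibitem{Gr} J. Grela, J. Phys. A \textbf{49}, 015201 (2016).
\bibitem{LZ} D.-Z. Liu and L. Zhang, \textit{Phase transition of eigenvalues in deformed Ginibre ensembles}, arXiv:2204.13171, sec.~2.
\bibitem{BP} G. Ben Arous and S. P\'ech\'e, Comm. Pure Appl. Math. \textbf{58}, 1316 (2005).
\bibitem{Go} L. Goldstein, Ann. Probab. \textbf{38}, 1672 (2010).
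\bibitem{LZc} D.-Z. Liu and L. Zhang, \textit{Critical edge statistics for deformed GinUEs}, arXiv:2311.13227.
\bibitem{BDHP} M. E. Bock, P. Diaconis, F. W. Huffer and M. D. Perlman, Canad. J. Statist. \textbf{15}, 387 (1987).
\bibitem{SB} G. J. Sz\'ekely and N. K. Bakirov, Probab. Theory Relat. Fields \textbf{126}, 184 (2003).
\end{thebibliography}

\end{document}
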